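\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbT}{\mathbb T}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\calX}{\mathcal X}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title[Breathers for defocusing Klein-Gordon equations]{Breathers for Klein-Gordon equations with defocusing variable coefficient nonlinearities}
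\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a uniformly convex energy does not force solutions of the nonlinear Klein-Gordon equation to decay. In every space dimension we construct a smooth nonlinearity $f(x,u)$, odd and nondecreasing in $u$ and compactly supported in $x$, such that $(\Box+1)u+f(x,u)=0$ has an exponentially localized, time-periodic solution. On the line such a term can be added to any of the variable coefficient cubic equations of Lindblad-L\"uhrmann-Soffer without changing their small solutions. The proof treats $x$ as the evolution variable and $f$ as a control, and rests on a sign change of the periodized Riemann function.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns large real-valued solutions to the equation
\begin{equation} \label{equ:nlkg}
 (\pt^2-\px^2+1)u=\bigl(\beta_0+\beta(x)\bigr)u^3-f(x,u) \text{ on } \bbR^{1+1},
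\end{equation}
where $\beta_0\in\bbR$, $\beta$ is a real Schwartz function, and $f$ is smooth, odd in $u$, and compactly supported in $x$. For $f=0$, Lindblad-L\"uhrmann-Soffer~\cite{LLS20} proved that small, smooth, localized data lead to $t^{-\frac12}$ decay, whatever the signs of the coefficients. Suppose now that every term is defocusing, that is, $\beta_0+\beta\le0$ and $\partial_uf\ge0$. With $F(x,u)=\int_0^uf(x,v)\,\ud v$, the conserved energy
\begin{equation*}
 \int_\bbR \tfrac12\bigl((\pt u)^2+(\px u)^2+u^2\bigr)-\tfrac14(\beta_0+\beta)u^4+F(x,u)\,\ud x
\end{equation*}
is then uniformly convex. The only stationary state is zero, and no force in the equation is attractive. It is natural to expect that the local energy of every solution tends to zero. Our aim is to show that this is false.

\medskip

Variable coefficients enter this subject through the stability theory of kinks, where they come from expanding a scalar field equation around the kink. The small data theory was begun by Lindblad-Soffer~\cite{LS15} and Sterbenz~\cite{Sterb16} and has since been extended to quadratic terms and potentials, see for instance~\cite{LLS20,LLS21,GP22}. In the energy space one has to exclude localized solutions that oscillate forever without radiating. For kinks this is done by virial identities~\cite{KMM17,KMMV21,CLY26}, which need a repulsivity property.

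The large data theory of defocusing equations rests on the same kind of identity. For constant coefficients it goes back to Morawetz~\cite{Mor68} and Morawetz-Strauss~\cite{MS72}, see also~\cite{Bre85,GV85,Nak99}. To recall the mechanism, let $u$ be a localized $T$-periodic solution to~\eqref{equ:nlkg} with $\beta_0=\beta=0$. Multiplication by $2x\px u+u$ gives
\begin{equation} \label{equ:virial}
 \int_0^T\int_\bbR 2(\px u)^2+(uf-2F)-2x(\px F)(x,u)\,\ud x\,\ud t=0.
\end{equation}
Hence $u=0$ if $uf\ge2F$ and $x\px F\le0$. Recent large data results for Schr\"odinger and wave equations with variable coefficient nonlinearities either assume such a repulsivity condition~\cite{BM25,CMS26} or add a damping term where it fails~\cite{LaSh26}. This leaves open whether the defocusing sign is enough by itself.

Localized time-periodic solutions, or breathers, are known to be rare. We refer to~\cite{Cor82,Vui87,Den93,KMM17b} for nonexistence results. Apart from the sine-Gordon breather, the examples we know of use a heterogeneous linear part with spectral gaps~\cite{BCLS11,HR19,HOR25}, or have infinite energy~\cite{Sch20}, or involve nonlinearities concentrated at points. Closest to our setting is the work of Komech-Komech~\cite{KK10}. They prove global attraction to solitary waves for a Klein-Gordon field coupled to nearby point oscillators, and construct multifrequency solutions when two oscillators are far apart. We are not aware of an earlier example with the free Klein-Gordon operator as its linear part and a monotone nonlinearity.

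\medskip

Fix an exponent $1<q<2$, which may be arbitrarily close to $2$. We call $f\in C^\infty(\bbR^2)$ \emph{admissible} if
\begin{itemize}
 \item[(A1)] $f$ is odd in $u$, and $\partial_uf$ is nonnegative and bounded,
 \item[(A2)] $uf(x,u)\ge qF(x,u)$,
 \item[(A3)] there are $R,c>0$ such that $f(x,u)=0$ whenever $|x|\ge R$ or $|u|\le c$.
\end{itemize}
By a \emph{breather} we mean a smooth real solution $u\not\equiv0$ that satisfies, for some $T,C,\mu>0$,
\begin{equation*}
 u(t+\tfrac T2,x)=-u(t,x), \qquad |u(t,x)|+|\nabla_{t,x}u(t,x)|\le Ce^{-\mu|x|}.
\end{equation*}
Our main results are the following.

\begin{theorem} \label{thm:main}
 Let $1<q<2$, let $\beta_0\in\bbR$, and let $\beta$ be a real Schwartz function. There exists an admissible $f$ such that~\eqref{equ:nlkg} has a breather.
\end{theorem}

\begin{theorem} \label{thm:radial}
 Let $1<q<2$ and $d\ge1$. There exists an admissible $f(r,u)$, vanishing for $r\le1$, such that
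 \begin{equation} \label{equ:nlkg_d}
  (\pt^2-\Delta+1)u+f(|x|,u)=0 \text{ on } \bbR^{1+d}
 \end{equation}
 has a radial breather.
\end{theorem}

In particular, local energy decay and large data scattering can fail in every dimension for a scalar equation with a uniformly convex energy. There is no linear potential, so neither a bound state nor a trapped ray is available. By~(A3), the small solutions to~\eqref{equ:nlkg} are exactly those of the equation with $f=0$, and they have the decay and the asymptotics found in~\cite{LLS20}.

\begin{remark}
 The breathers cannot have a simple shape. Suppose that a solution to~\eqref{equ:nlkg_d} of period $2\pi/\Omega$, with $\Omega<1$, had the sign of $\sin(\Omega t)$ everywhere. Then its first harmonic $u_1\ge0$ would satisfy $-\Delta u_1+(1-\Omega^2)u_1\le0$, and would vanish. Our solutions have a long period and many harmonics below the mass threshold.
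\end{remark}

\begin{remark}
 We point out what is not proved. The nonlinearity $f$ is constructed together with the solution and is not a power. It is not repulsive, and it is only guaranteed to satisfy the other hypothesis in~\eqref{equ:virial} with $2$ replaced by $q<2$. We do not know whether one can take $q=2$, or whether~\eqref{equ:nlkg} with $f=0$ and $\beta_0+\beta\le0$ can have a breather. The theorems do show that no argument based only on convexity can rule this out. They do not address the asymptotic stability of the $\phi^4$ kink.
\end{remark}

\subsection{Sideways evolution and equations}

Following Coron~\cite{Cor82} and Weinstein~\cite{Wei85}, we regard $x$ as the evolution variable and study
\begin{equation} \label{equ:sideways}
 \px^2u=\pt^2u+u+f(x,u)
\end{equation}
for functions of period $T=2\pi/\Omega$ in $t$. We work in the space
\begin{equation*}
 \calX_T:=\bigl\{v\in L^2_{loc}(\bbR):v(-t)=-v(t)=v(t+\tfrac T2)\bigr\}.
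\end{equation*}
Its elements are even about $t=\frac T4$ and are determined by their values on $[0,\frac T4]$. Their Fourier series contain only the modes $\sin(n\Omega t)$ with $n\ge1$ odd, and $n$ will always denote such an integer. We call a mode \emph{evanescent} if $n\Omega<1$ and \emph{radiating} if $n\Omega>1$, and set accordingly
\begin{equation*}
 \kappa_n:=\sqrt{1-n^2\Omega^2}, \qquad k_n:=\sqrt{n^2\Omega^2-1}.
\end{equation*}
Our $\Omega$ will be transcendental, so that $n\Omega\ne1$. Let $M$ be the largest evanescent index. A \emph{state} is a pair $(u,p)\in H^1_{loc}\times L^2_{loc}$ of elements of $\calX_T$, viewed as Cauchy data $(u,\px u)$. Its growing components are
\begin{equation*}
 \Pi_n(u,p):=\int_0^T(p+\kappa_nu)\sin(n\Omega t)\,\ud t, \qquad n\le M.
\end{equation*}
Along solutions to~\eqref{equ:sideways} we have
\begin{equation} \label{equ:Pi}
 \frac{\ud}{\ud x}\bigl(e^{-\kappa_nx}\Pi_n\bigr)=e^{-\kappa_nx}\int_0^Tf(x,u)\sin(n\Omega t)\,\ud t.
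\end{equation}

\subsection{Outline of the proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:radial}}

To the left of the support of $f$, a breather is a combination of the functions $e^{\kappa_nx}\sin(n\Omega t)$. We think of $f$ as a control, and the main task is to steer such a solution to a state with $\Pi_n=0$ for all $n\le M$. The remaining radiating modes then oscillate quasi-periodically in $x$. They come close to a point of reflection symmetry, and a small correction of $f$ closes up the solution.

The difficulty is that a monotone $f$ pushes $u$ away from zero, and so tends to reinforce the growing modes. We overcome this in three steps.

First, a sum of evanescent modes can oscillate faster than the threshold frequency $1$ on a long window of times, at the price of being tiny there. This is the phenomenon of superoscillation~\cite{Ber94}. A succession of sublinear nonlinearities replaces such a function by its sign, which removes the difference in size. We can then produce any pattern bounded by $1$ in the window, with a square wave of frequency $\omega_-<1$ outside. Now the key observation is that the periodized Riemann function of~\eqref{equ:sideways} changes sign. As a result, a suitable pattern of frequency $\omega_+>1$ is amplified \emph{more} than the slower square wave (Lemma~\ref{lem:key}). A nonlinearity with a threshold then erases everything outside the window. From this we deduce that any odd profile can be approximated once $T$ is large (Proposition~\ref{prop:approx}).

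Second, the accuracy of this approximation is tied to $T$, and so is the number of conditions $\Pi_n=0$. We break this circle by letting two fronts of opposite sign collide. For one fixed $T$ this produces dipoles of arbitrarily small width (Proposition~\ref{prop:dipole}).

Third, a narrow dipole has small growing components, and it splits into pulses of unit height that travel around the time circle. A nonlinearity that only sees these pulses acts as a moving point source, with which we cancel all the $\Pi_n$ exactly (Proposition~\ref{prop:cancel}).

Several of our tools are borrowed. Enlarging a set of controls by limits of short, strong pulses is standard in geometric control theory~\cite{JK85,AS05}. The gluing in Lemma~\ref{lem:gluing} is the usual sidewise construction of exact controls in one dimension~\cite{Zua93,LR03}. Reading off a defocusing nonlinearity from a designed solution is an idea used by Tao~\cite{Tao16} for wave systems.

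\medskip

\noindent{\it Organization of the paper:} Section~\ref{sec:prelim} contains the inequality for the sideways propagator and a criterion for a source term to be an admissible nonlinearity. We prove approximate controllability in Section~\ref{sec:reach}, cancel the growing modes in Section~\ref{sec:cancel}, and construct the breathers in Section~\ref{sec:breathers}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Notation}

We fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and write $\chi_J(t)=\chi(t/J)$. We set $\sgn0=0$. The space $C_0$ consists of the continuous functions on $\bbR$ that vanish at infinity. Sobolev norms of periodic functions are taken over one period.

For admissible $f$, equation~\eqref{equ:sideways} is a semilinear wave equation with a globally Lipschitz nonlinearity. Its flow is therefore globally defined and continuous on states in the $H^1\times L^2$ norm, and it preserves smoothness. Admissibility is preserved by sums, by translations and reflections in $x$, and by the scalings $f\mapsto\lambda f(x,\cdot/\lambda')$ with $\lambda,\lambda'>0$.

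\subsection{The sideways propagator}

For $f=0$ and $x>0$, the solution to~\eqref{equ:sideways} with data $(0,g)$ at $x=0$ is
\begin{equation*}
 S(x)g=G_x*g, \qquad G_x(t)=\tfrac12I_0\bigl(\sqrt{x^2-t^2}\bigr)\mathbf 1_{\{|t|<x\}},
\end{equation*}
where $I_0$ is the modified Bessel function. The operator $S(x)$ is the Fourier multiplier with the entire symbol
\begin{equation*}
 s_x(\tau)=\frac{\sinh(x\sqrt{1-\tau^2})}{\sqrt{1-\tau^2}}.
\end{equation*}
In particular, $G_x/\sinh x$ is an even probability density on $[-x,x]$. Since $G_x$ has bounded variation, $S(x)$ maps $W^{k,\infty}$ to $W^{k+1,\infty}$. The next lemma drives the whole construction.

\begin{lemma} \label{lem:key}
 There exist $x_*>0$, frequencies $0<\omega_-<1<\omega_+$ with $\omega_-$ transcendental, and $P\in\calX_{2\pi/\omega_+}$ with $\|P\|_{L^\infty}<1$, such that the square wave $\sigma_-(t):=\sgn\sin(\omega_-t)$ satisfies
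 \begin{equation} \label{equ:key}
  \|S(x_*)\sigma_-\|_{L^\infty}<\|S(x_*)P\|_{L^\infty}.
 \end{equation}
\end{lemma}
\begin{proof}
 We first work at frequency $1$. Let $\sigma=\sgn\sin t$ and $\Gamma(t)=\sum_{j\in\bbZ}(-1)^jG_x(t-j\pi)$. The function $\Gamma$ is even about $0$ and odd about $\frac\pi2$, and
 \begin{equation*}
  S(x)g(t)=\int_0^\pi\Gamma(t-s)g(s)\,\ud s, \qquad g\in\calX_{2\pi}.
 \end{equation*}
 The function $V=S(x)\sigma\in\calX_{2\pi}$ satisfies $V(0)=0$ and $V'=2\Gamma$. Put $\calI(t)=I_0(\sqrt{x^2-t^2})$, which is strictly decreasing on $[0,x]$. For $\pi\le x\le\frac{3\pi}2$ and $0<t<\frac\pi2$ we have
 \begin{equation*}
  2\Gamma(t)=\calI(t)-\calI(\pi-t)-\calI(\pi+t)\mathbf 1_{\{t<x-\pi\}}.
 \end{equation*}
 Thus $\Gamma>0$ on $(x-\pi,\frac\pi2)$, and $A(x):=\int_{x-\pi}^{\pi/2}2\Gamma\,\ud t$ is continuous and positive for $\pi\le x<\frac{3\pi}2$. The continuous function
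 \begin{equation*}
  \mu(x):=\min_{0\le t\le x-\pi}\bigl(\calI(t)-\calI(\pi-t)-\calI(\pi+t)\bigr)
 \end{equation*}
 satisfies $\mu(\pi)=I_0(\pi)-2>0$. Taking $t=\frac\pi2$ shows that $\mu(\frac{3\pi}2)\le-1$. Choosing $x=x_*$ slightly larger than the last zero of $\mu$, we obtain $-A/\pi<\mu<0$. It follows that
 \begin{equation*}
  V(\tfrac\pi2)>\tfrac A2, \qquad -\tfrac A2<V(t)\le V(\tfrac\pi2) \quad\text{for } 0\le t\le\tfrac\pi2.
 \end{equation*}
 Hence $\|V\|_{L^\infty}=V(\frac\pi2)=2\int_0^{\pi/2}\Gamma\,\ud t$. On the other hand, $\Gamma$ is negative on a subinterval of $(0,\frac\pi2)$, because $\mu<0$. So $P_1(t):=\sgn\Gamma(\frac\pi2-t)\in\calX_{2\pi}$ satisfies
 \begin{equation*}
  S(x_*)P_1(\tfrac\pi2)=2\int_0^{\pi/2}|\Gamma|\,\ud t>\|S(x_*)\sigma\|_{L^\infty}.
 \end{equation*}
 For bounded $g$, the quantity $\|S(x_*)[g(\omega\,\cdot)]\|_{L^\infty}=\|\omega^{-1}G_{x_*}(\cdot/\omega)*g\|_{L^\infty}$ is continuous in $\omega$. Therefore \eqref{equ:key} holds for $P=(1-\delta)P_1(\omega_+\cdot)$ if $\delta>0$ is small and $\omega_\pm$ are close to $1$.
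\end{proof}

From now on these objects are fixed, and we only consider large periods in the set
\begin{equation*}
 \bbT:=\{2\pi m/\omega_-:m\ge1 \text{ odd}\}.
\end{equation*}
For such $T$ we have $\sigma_-\in\calX_T$, and $\Omega=\omega_-/m$ is transcendental.

\subsection{Turning a source into a nonlinearity}

Let $0<t_0<t_1<t_2<t_3<\frac T4$. We say that a smooth function $u(t,x)$ with values in $\calX_T$ has a \emph{single crest} on $[a,b]$ if for all $x\in[a,b]$,
\begin{equation} \label{equ:crest}
 \begin{aligned}
  |u(t,x)|&<u(t_1,x) &&\text{for } 0\le t\le t_0, \\
  \pt u(t,x)&>0 &&\text{for } t_0\le t\le t_3, \\
  u(t_2,x)<u(t,x)&<\tfrac32u(t_1,x) &&\text{for } t_3\le t\le\tfrac T4.
 \end{aligned}
\end{equation}
This condition is open in $C^1$.

\begin{lemma} \label{lem:source}
 Let $u$ satisfy~\eqref{equ:crest}. Let $\Phi(t,x)$ be smooth, with values in $\calX_T$, and zero for $x$ near $a$ and $b$. Assume that on $[0,\frac T4]$ we have $\pt\Phi\ge0$, that $\Phi=0$ for $t\le t_1$, and that $\pt\Phi=0$ for $t\ge t_2$. Then $\Phi=f(x,u)$ on $\bbR\times[a,b]$ for an admissible $f$ supported in $a<x<b$.
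\end{lemma}
\begin{proof}
 Write $v_j(x)=u(t_j,x)$ and note that $v_1>0$. Define $f_0(x,v)$, odd in $v$, by $f_0=0$ for $0\le v\le v_1$, by $f_0(x,u(t,x))=\Phi(t,x)$ for $t_1\le t\le t_2$, and by $f_0=\Phi(t_2,x)$ for $v\ge v_2$. Since $\pt u>0$ on $[t_0,t_3]$, the function $f_0$ is smooth and nondecreasing in $v$. By~\eqref{equ:crest} and symmetry, $\Phi=f_0(x,u)$ for all $t$.

 Let $\rho$ be smooth, even, and nondecreasing on $[0,\infty)$, with $\rho(s)=1$ for $|s|\le\frac32$ and $\rho(s)=|s|$ for $|s|\ge2$. Set $f=\rho(v/v_1)f_0$. This agrees with $f_0$ on the range of $u$ and satisfies (A1) and (A3). For $v_1\le v\le2v_1$ we have $F\le(v-v_1)f\le\frac12vf$. For $v\ge2v_1$ the function $f$ is a multiple of $v$, so $vf-2F$ is constant in $v$. Hence $vf\ge2F\ge qF$.
\end{proof}

\section{Reachable States} \label{sec:reach}

\subsection{Basic operations}

We build into our solutions a region in which $f$ can be corrected at the end of the proof. A smooth solution $u$ to~\eqref{equ:sideways}, with values in $\calX_T$ and with admissible $f$, is called \emph{prepared} if there is an interval $[a,b]$ of length $T+6$, with midpoint $c$, such that the following holds.
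\begin{itemize}
 \item[(P1)] $f$ vanishes for $x$ in a neighborhood of $(-\infty,a]\cup\{b\}$. For $x\le a$, $u$ is a linear combination of the functions $e^{\kappa_nx}\sin(n\Omega t)$, $n\le M$.
 \item[(P2)] $u$ has a single crest on $[a,b]$.
 \item[(P3)] On $[a,b]$ we have $f(x,u)=\alpha(x)\gamma(t)$. Here $0\le\alpha\in C_c^\infty(a,b)$ is positive for $|x-c|\le\frac T4+2$, and $\gamma\in\calX_T$ is smooth with $\gamma=0$ on $[0,t_1]$, $\gamma'>0$ on $(t_1,t_2)$, and $\gamma=1$ on $[t_2,\frac T4]$.
\end{itemize}
Let $\calR_T$ be the closure in $H^1\times L^2$ of the Cauchy data of prepared solutions, taken at points to the right of $b$ and of the support of $f$. This set is invariant under multiplication by positive constants. It is also invariant under the forward flow of~\eqref{equ:sideways} across any interval that contains the support of an admissible $f$, including $f=0$.

Let $\calH$ be the set of continuous odd functions $h$ such that $v^{1-q}h(v)$ is nonnegative and nondecreasing for $v>0$. Such functions are nondecreasing and satisfy~(A2). The class $\calH$ contains $|v|^{q-1}\sgn v$, as well as every continuous odd function that is nonnegative and convex on $[0,\infty)$.

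\begin{lemma} \label{lem:kick}
 If $(u,p)\in\calR_T$ and $h\in\calH$, then $(u,p+h(u))$ and $(0,h(u))$ belong to $\calR_T$.
\end{lemma}
\begin{proof}
 We approximate $v^{1-q}h(v)$ by smooth nondecreasing functions that vanish near $0$ and are constant near infinity. This approximates $h$ locally uniformly, so we may assume that $h$ is smooth, Lipschitz, and zero near $0$. Take $0\le\rho\in C_c^\infty(0,1)$ with integral $1$ and the admissible nonlinearity $\eps^{-1}\rho(x/\eps)h(u)$. By Duhamel's formula, the solution with data $(u,p)$ at $x=0$ stays uniformly $o(1)$-close to $u$ on $[0,\eps]$, and its data at $x=\eps$ converge to $(u,p+h(u))$ as $\eps\to0$. For the second claim, let $\eps\to0$ in $\eps(u,p+\eps^{-1}h(u))\in\calR_T$.
\end{proof}

\begin{lemma} \label{lem:start}
 If $w$ is a linear combination of the modes $\sin(n\Omega t)$ with $n\le M-4$, then $(w,p)\in\calR_T$ for some $p$.
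\end{lemma}
\begin{proof}
 Put $\theta=\Omega(t-\frac T4)$, so that $\cos(n\theta)=\pm\sin(n\Omega t)$. Let $W$ be the combination of the functions $e^{\kappa_nx}\sin(n\Omega t)$ that equals $w+\eps\cos(M\theta)+\eps\cos((M-2)\theta)$ at $x=0$. Since $\kappa_n$ decreases with $n$, we have in $C^2_t$ as $x\to-\infty$ that
 \begin{equation*}
  \eps^{-1}e^{-\kappa_Mx}W=\cos(M\theta)+\delta\bigl(\cos((M-2)\theta)+o(1)\bigr), \qquad \delta=e^{(\kappa_{M-2}-\kappa_M)x}\to0.
 \end{equation*}
 Near $\theta=-j\pi/M$, $0\le j<M/2$, the modulus of the right-hand side has the maximum $1+\delta\cos(2\pi j/M)+o(\delta)$. Moreover, $W$ is even in $\theta$. So for all sufficiently negative $x$, the maximum of $|W|$ on $[0,\frac T4]$ is attained only at $t=\frac T4$, where $W>0$ and $\pt^2W<0$.

 Fix an interval $[a,b]\subset(-\infty,0)$ of length $T+6$ consisting of such $x$. By compactness, \eqref{equ:crest} holds for $W$ if we choose first $t_0$ close to $\frac T4$, then $t_1$ much closer, and then any $t_2<t_3$ in $(t_1,\frac T4)$. Take $\alpha,\gamma$ as in (P3) and solve $\px^2u=\pt^2u+u+\eta\alpha\gamma$ with $u=W$ for $x\le a$. For small $\eta>0$ the solution still satisfies~\eqref{equ:crest}, so it is prepared by Lemma~\ref{lem:source}. We take its Cauchy data at $x=0$ and let $\eta\to0$ and then $\eps\to0$.
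\end{proof}

Let $\calK_T$ be the set of bounded $g\in\calX_T$ with $(0,g)\in\calR_T$. This cone is closed under bounded almost everywhere convergence.

\begin{corollary} \label{cor:ops}
 The cone $\calK_T$ contains every $w$ as in Lemma~\ref{lem:start}. If $g\in\calK_T$, $h\in\calH$, and $x,y>0$, then it also contains
 \begin{equation*}
  S(x)g, \qquad h(g), \qquad \sgn g, \qquad S(x+y)g+S(y)h\bigl(S(x)g\bigr).
 \end{equation*}
\end{corollary}
\begin{proof}
 Lemma~\ref{lem:kick} with $h(v)=v$ shows that the first component of any element of $\calR_T$ lies in $\calK_T$. This gives $w$ and $S(x)g$. It also gives the last function, by flowing for a distance $x$, adding $h(u)$ to $p$, and flowing for a distance $y$. Next, $h(S(x)g/\sinh x)\in\calK_T$ converges boundedly almost everywhere to $h(g)$ as $x\to0$. Iterating this with $h(v)=|v|^{q-1}\sgn v$, we obtain $|g|^{(q-1)^k}\sgn g\in\calK_T$, which tends to $\sgn g$ as $k\to\infty$.
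\end{proof}

The last step is the only place where $q<2$ is needed.

\subsection{Approximate controllability}

Let $\calK$ be the set of odd $g\in C_0$ such that
\begin{equation*}
 \inf_{g_T\in\calK_T}\|g_T-g\|_{L^\infty(-\frac T4,\frac T4)}\to0 \quad\text{as } T\to\infty,\ T\in\bbT.
\end{equation*}
This is a closed cone in $C_0$. Since $g_T$ is even about $\pm\frac T4$ and $g$ vanishes at infinity, the approximation also holds on $|t|\le\frac T4+C$ for every fixed $C$. Hence $\calK$ is invariant under each $S(x)$.

It follows that $\calK$ is invariant under convolution with any probability measure that is a weak limit of convolution products of the densities $G_x/\sinh x$. We use two such measures. The first is the Gaussian $\calN$ obtained from the central limit theorem as the limit of the $k$-fold product with $x=k^{-\frac12}$. The second is the infinite product
\begin{equation*}
 Q:=\frac{G_{x_1}}{\sinh x_1}*\frac{G_{x_3}}{\sinh x_3}*\frac{G_{x_5}}{\sinh x_5}*\cdots, \qquad x_n:=\frac{\pi}{\sqrt{n^2\omega_+^2-1}}.
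\end{equation*}
It converges because the factors are even and $\sum x_n^2<\infty$. Its symbol $\prod s_{x_n}(\tau)/\sinh x_n$ is entire and equals $1$ at $\tau=0$, so it has discrete zeros. It vanishes at all odd multiples of $\omega_+$. Thus
\begin{equation} \label{equ:Q}
 Q*v=0 \quad\text{for all continuous } v\in\calX_{2\pi/\omega_+}.
\end{equation}

\begin{proposition} \label{prop:approx}
 Every odd function in $C_0$ belongs to $\calK$.
\end{proposition}
\begin{proof}
 Write $S=S(x_*)$ and $U=SP$. By Lemma~\ref{lem:key} we can pick $\lambda$ with $\|S\sigma_-\|_{L^\infty}<\lambda<\|U\|_{L^\infty}$. Let $h$ be odd, $C^1$, Lipschitz, nonnegative and convex on $[0,\infty)$, and zero exactly on $[-\lambda,\lambda]$.

 \medskip

 \noindent{\it Step 1.} We claim that
 \begin{equation} \label{equ:step1}
  h(Sg)\in\calK \quad\text{whenever $g$ is odd, $|g|\le1$, and $g=\sigma_-$ outside a compact set.}
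 \end{equation}
 Note that $h(Sg)$ has compact support by the choice of $\lambda$. Suppose first that $g$ is a step function with values $\pm1$. For $T=2\pi m/\omega_-$, let $\tau_1,\dots,\tau_N$ be its sign changes in $(0,\frac T4)$. Then $2N+1\le m+C$ with $C$ independent of $m$, whereas $M>m/\omega_--2$. So for large $T$ the function
 \begin{equation*}
  w(t)=\pm\sin(\Omega t)\prod_{j=1}^N\bigl(\sin^2(\Omega\tau_j)-\sin^2(\Omega t)\bigr)
 \end{equation*}
 involves only modes with $n\le2N+1\le M-4$. With the right choice of sign we have $\sgn w=g$ almost everywhere on $|t|\le\frac T4+x_*$, where we use that $\sigma_-\in\calX_T$. By Corollary~\ref{cor:ops}, $h(S\sgn w)$ lies in $\calK_T$, and it equals $h(Sg)$ on $[-\frac T4,\frac T4]$.

 A general $g$ is a weak-$*$ limit of such step functions $g_k$, all equal to $\sigma_-$ outside a fixed compact set. Then $Sg_k\to Sg$ uniformly, and~\eqref{equ:step1} follows because $\calK$ is closed.

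 \medskip

 \noindent{\it Step 2.} Let $\varphi$ be odd, continuous, and compactly supported, and let $\eps>0$ satisfy $\eps\|\varphi\|_{L^\infty}\le1-\|P\|_{L^\infty}$. For large $J$ we apply~\eqref{equ:step1} to
 \begin{equation*}
  g=\chi_JP+\eps\varphi+(1-\chi_{2J})\sigma_-.
 \end{equation*}
 Uniformly in $t$ we have
 \begin{equation*}
  Sg=\chi_JU+\eps S\varphi+(1-\chi_{2J})S\sigma_-+\calO(J^{-1}).
 \end{equation*}
 The third term is less than $\lambda$ in modulus and vanishes on the supports of the first two. Moreover, $\chi_J=1$ on the support of $S\varphi$. Therefore
 \begin{equation*}
  h(Sg)=h(\chi_JU)+\zeta_\eps+\calO(J^{-1}), \qquad \zeta_\eps:=h(U+\eps S\varphi)-h(U).
 \end{equation*}
 We convolve with $Q$. Applying~\eqref{equ:Q} to $h(\chi_J(t)U(\cdot))$ for fixed $t$, we find
 \begin{equation*}
  \bigl|Q*h(\chi_JU)(t)\bigr|\le C\int_\bbR|\chi_J(t-s)-\chi_J(t)|\,\ud Q(s)\le C\int_\bbR\min(1,|s|/J)\,\ud Q(s).
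 \end{equation*}
 Letting $J\to\infty$ gives $Q*\zeta_\eps\in\calK$. We divide by $\eps$, let $\eps\to0$, and convolve with $\calN$. This shows that $\calK$ contains the \emph{linear} space of all functions
 \begin{equation} \label{equ:space}
  \calN*Q*\bigl(h'(U)S\varphi\bigr).
 \end{equation}

 \medskip

 \noindent{\it Step 3.} It remains to show that this space is dense in the odd functions of $C_0$. Let $\mu$ be a finite odd measure that annihilates~\eqref{equ:space} for all $\varphi$. The function $\psi=h'(U)(\calN*Q*\mu)$ is odd and integrable, and $S\psi$ is orthogonal to every odd $\varphi$. So $S\psi=0$, and $\psi=0$ because $s_{x_*}$ has discrete zeros. Hence the real analytic function $\calN*Q*\mu$ vanishes on the nonempty open set $\{|U|>\lambda\}$, and therefore everywhere. As the symbol of $Q$ has discrete zeros, $\mu=0$. The Hahn-Banach theorem finishes the proof.
\end{proof}

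\section{Cancellation of the Growing Modes} \label{sec:cancel}

\subsection{Narrow dipoles}

For $0<\ell<\frac T4$, let $D_\ell\in\calX_T$ be equal to $\ell^{-1}\mathbf 1_{(0,\ell)}$ on $[0,\frac T4]$.

\begin{proposition} \label{prop:dipole}
 There exists $T\in\bbT$ such that $D_\ell\in\calK_T$ for all sufficiently small $\ell>0$.
\end{proposition}
\begin{proof}
 For a bounded odd function $g$ and $y\in Y:=[\frac15,\frac3{10}]$, put
 \begin{equation*}
  u_0=S(\pi)S(1)g, \qquad v_y=S(\pi+y)S(1)g.
 \end{equation*}
 We first find an odd $g\in C_0$ with the following properties.
 \begin{itemize}
  \item[(a)] The maximum of $|u_0|$ on $[0,\infty)$ is attained at a single point. This point lies in the interior of $Y$, and there $u_0>0$ and $u_0''<0$.
  \item[(b)] For all $y\in Y$ we have $\|v_y\|_{L^\infty}<1$, and $v_y'<-\frac12$ on $[0,2y]$.
 \end{itemize}
 The function $te^{-8t^2}$ has the properties required of $u_0$ in (a). We cut off its Fourier transform near infinity and near the zeros of $s_\pi s_1$, and divide by $s_\pi s_1$. This yields an odd Schwartz function $g_0$ for which $S(\pi)S(1)g_0$ is $C^2$-close to $te^{-8t^2}$ and so satisfies (a). Now take
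 \begin{equation*}
  g=\delta g_0+\frac{3}{\sin1}\chi_J(t)\sin(\sqrt2t).
 \end{equation*}
 Since $s_x(\sqrt2)=\sin x$, we have in $C^2$ that
 \begin{equation*}
  u_0=\delta S(\pi)S(1)g_0+\calO(J^{-1}), \qquad v_y=-3\sin(y)\chi_J(t)\sin(\sqrt2t)+\calO(\delta+J^{-1}).
 \end{equation*}
 Note that $3\sin\frac3{10}<0.9$ and $3\sqrt2\sin(\frac15)\cos(\frac{3\sqrt2}5)>0.55$. So (a) and (b) hold if we choose $\delta$ small and then $J$ large.

 By Proposition~\ref{prop:approx}, for large $T\in\bbT$ there is $g_T\in\calK_T$ uniformly close to $g$ on $|t|\le\frac T4+5$. We fix such a $T$ and redefine $u_0$ and $v_y$ with $g_T$ in place of $g$. The new functions are close to the old ones in $W^{2,\infty}(0,\frac T4)$. Hence (b) still holds, and $|u_0|$ attains its maximum on $[0,\frac T4]$ at a single point $y\in Y$, with $u_0(y)>0$.

 Let $h_k(v)=c_k(|v|-\lambda_k)_+\sgn v$, where $\lambda_k\uparrow u_0(y)$ and $c_k$ is chosen so that $\int_0^{T/4}h_k(u_0)\,\ud t=2$. Then $h_k(u_0)$ converges weakly to $2(\delta_y-\delta_{-y})$ on $[-\frac T4,\frac T4]$. By Corollary~\ref{cor:ops}, the functions $v_y+S(y)h_k(u_0)$ belong to $\calK_T$. They converge boundedly almost everywhere to the element $v\in\calK_T$ given by
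 \begin{equation*}
  v(t)=v_y(t)+I_0\bigl(\sqrt{t(2y-t)}\bigr)\mathbf 1_{\{t<2y\}}, \qquad 0<t\le\tfrac T4.
 \end{equation*}
 Since $I_0'(r)\le r$ for $0\le r\le1$, the derivative of the Bessel term on $(0,2y)$ is at most $y<\frac12$ in modulus. By (b), $v$ is positive and strictly decreasing on $(0,2y)$, with $v(0+)=1$. On $[2y,\frac T4]$ we have $|v|\le\|v_y\|_{L^\infty}<1$. So for small $\ell$, the inequality $|v(t)|>v(\ell)$ holds on $(0,\frac T4]$ exactly when $t<\ell$. Applying Corollary~\ref{cor:ops} with $h(s)=(|s|-v(\ell))_+\sgn s$, we conclude that $D_\ell=\ell^{-1}\sgn h(v)\in\calK_T$.
\end{proof}

\subsection{Exact cancellation}

From now on $T$ is the period from Proposition~\ref{prop:dipole}.

\begin{proposition} \label{prop:cancel}
 There exists a prepared solution whose Cauchy data to the right of the support of $f$ satisfy $\Pi_n=0$ for all $n\le M$.
\end{proposition}
\begin{proof}
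 Let $N=\frac{M+1}2$ be the number of evanescent modes and $e_n(x)=e^{-\kappa_nx}\sin(n\Omega x)$. Consider the convex cone of all vectors $(\int\alpha e_n\,\ud x)_{n\le M}$ with $0\le\alpha\in C_c^\infty(0,\infty)$. We claim that it is all of $\bbR^N$. Otherwise it would lie in a half-space, and some nontrivial combination $\sum a_ne_n$ would be nonnegative on $(0,\infty)$. This is impossible, because the term with the largest $n$ among those with $a_n\neq0$ dominates as $x\to\infty$, and it changes sign.

 Fix a smooth Lipschitz function $h\in\calH$ that is zero exactly on $[-\frac18,\frac18]$. Put $\psi(s)=(1-|s|)_+$ and $b_0=\int h(\psi/2)\,\ud s>0$. We choose nonnegative test functions whose moments $4b_0\int\alpha e_n\,\ud x$ form the vector $(-2n\Omega)_{n\le M}$ and the positive and negative coordinate vectors. Combining them with the coefficients $1$ and $(\pm\theta_n)_+$, we obtain $X>0$ and functions $0\le\alpha_\theta\in C_c^\infty(0,X)$, depending continuously on $\theta$ in the closed unit ball of $\bbR^N$, such that
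 \begin{equation} \label{equ:moments}
  2n\Omega+4b_0\int_0^X\alpha_\theta e_n\,\ud x=\theta_n, \qquad n\le M.
 \end{equation}
 Let $u$ solve~\eqref{equ:sideways} with the admissible nonlinearity $\alpha_\theta(x)h(u)$ and with data $(0,D_\ell)$ at $x=0$. All estimates below are uniform in $\theta$ and $x\in[0,X]$.

 The function $G_x-\frac12\mathbf 1_{\{|t|<x\}}$ is uniformly Lipschitz, and $D_\ell$ is the derivative of $-\sum_j(-1)^j\psi((t-j\frac T2)/\ell)$. Therefore, in $L^\infty$,
 \begin{equation} \label{equ:pulses}
  S(x)D_\ell=\frac12\sum_{j\in\bbZ}(-1)^j\Bigl(\psi\Bigl(\frac{t-x-j\frac T2}\ell\Bigr)-\psi\Bigl(\frac{t+x-j\frac T2}\ell\Bigr)\Bigr)+\calO(\ell).
 \end{equation}
 Let $\ell$ be small. As long as $\|u-S(x)D_\ell\|_{L^\infty_t}\le\frac1{16}$, the function $h(u)$ is bounded and is supported within distance $\ell$ of the set $\pm x+\frac T2\bbZ$. Its $L^1_t$ norm is then $\calO(\ell)$. Since $G_x$ is bounded, Duhamel's formula and a continuity argument give $u=S(x)D_\ell+\calO(\ell)$ on $[0,X]$.

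 If $x\notin\frac T4\bbZ$, the four pulses per period in~\eqref{equ:pulses} are disjoint for small $\ell$. Hence, as $\ell\to0$, we have the bounded convergence
 \begin{equation*}
  \frac1\ell\int_0^Th(u)\sin(n\Omega t)\,\ud t\to4b_0\sin(n\Omega x).
 \end{equation*}
 Also $\ell^{-1}\Pi_n(0,D_\ell)=4\ell^{-2}\int_0^\ell\sin(n\Omega t)\,\ud t\to2n\Omega$. By~\eqref{equ:Pi} and~\eqref{equ:moments}, the continuous map
 \begin{equation*}
  \Psi(\theta):=\Bigl(\ell^{-1}e^{-\kappa_nX}\Pi_n(u,\px u)\big|_{x=X}\Bigr)_{n\le M}
 \end{equation*}
 therefore converges uniformly to the identity. Fix $\ell$ such that $|\Psi(\theta)-\theta|\le\frac12$ and $D_\ell\in\calK_T$.

 Now replace $(0,D_\ell)$ by nearby Cauchy data of a prepared solution. By continuity of the flow, the resulting map still satisfies $|\Psi(\theta)-\theta|\le1$. Brouwer's theorem, applied to $\theta\mapsto\theta-\Psi(\theta)$, gives a zero of $\Psi$. Continuing the prepared solution with the corresponding nonlinearity $\alpha_\theta(x)h(u)$ proves the proposition.
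\end{proof}

\section{Construction of the Breathers} \label{sec:breathers}

Let $\bar u$ be the solution from Proposition~\ref{prop:cancel} and $\bar f$ its nonlinearity. After a translation we may assume that $b<0$ and that $\bar f$ is supported in $a<x<0$. We denote the Cauchy data of $\bar u$ at $x=a$ and $x=0$ by $z^-$ and $z^+$. Thus $z^-$ belongs to a combination of the functions $e^{\kappa_nx}\sin(n\Omega t)$, while $\Pi_n(z^+)=0$ for all $n\le M$.

\subsection{Gluing}

The next lemma says that we can connect any states close to $z^-$ and $z^+$, even for a slightly perturbed equation.

\begin{lemma} \label{lem:gluing}
 Let $z_k^\pm$ be smooth states with $z_k^\pm\to z^\pm$ in $C^\infty$. Let $E_k(x,u)$ be smooth and odd in $u$, with $E_k\to0$ in $C^\infty$ on compact subsets of $[a,0]\times\bbR$. Then for large $k$ there exist an admissible $f_k$, supported in $a<x<0$, and a smooth nonzero solution to
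 \begin{equation*}
  \px^2u=\pt^2u+u+f_k(x,u)+E_k(x,u), \qquad a\le x\le0,
 \end{equation*}
 with values in $\calX_T$ and with Cauchy data $z_k^-$ at $x=a$ and $z_k^+$ at $x=0$.
\end{lemma}
\begin{proof}
 We use repeatedly that smooth solutions to semilinear wave equations depend continuously on the data and on the nonlinearity. On $[b,0]$ we take $f_k=\bar f$ and solve backward from $z_k^+$. This gives data at $x=b$ that converge to those of $\bar u$. On $[a,b]$ we consider the equation
 \begin{equation} \label{equ:forced}
  \px^2u=\pt^2u+u+\alpha(x)\gamma(t)+E_k(x,u),
 \end{equation}
 with $\alpha$ and $\gamma$ from (P3). Let $u^-$ be its solution with data $z_k^-$ at $a$, and let $u^+$ be its solution with the data just found at $b$. Both converge to $\bar u$ in $C^\infty$.

 Let $\rho(x)$ be smooth with $\rho=0$ for $x\le c-1$ and $\rho=1$ for $x\ge c+1$, and put $\tilde u=(1-\rho)u^-+\rho u^+$. We now solve~\eqref{equ:forced} in the $t$ direction. Let $u^A$ have the same Cauchy data as $\tilde u$ on the segment $\{t=\frac T4\}\times[a,b]$, and let $u^B$ have the same Cauchy data as $\tilde u$ on $\{t=0\}\times[a,b]$. Since $b-a=T+6$, both are defined for large $k$ on the rectangle
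 \begin{equation*}
  0\le t\le\tfrac T4, \qquad |x-c|\le\tfrac T4+3,
 \end{equation*}
 and converge there to $\bar u$ in $C^\infty$. By uniqueness, $u^A$ extends evenly across $t=\frac T4$ and $u^B$ extends oddly across $t=0$. By finite speed of propagation, $u^A=u^B=u^\pm$ where $\pm(x-c)\ge\frac T4+1$.

 Let $\phi(t)$ be smooth, equal to $0$ to the left and $1$ to the right of a compact interval $K\subset(t_1,t_2)$. Define $u=\phi u^A+(1-\phi)u^B$ on the rectangle, and $u=u^\pm$ on either side of it. This extends to a smooth function with values in $\calX_T$, and $u\to\bar u$ in $C^\infty$. For $0\le t\le\frac T4$ we have
 \begin{equation*}
  \Phi:=\px^2u-\pt^2u-u-E_k(x,u)=\alpha\gamma+r_k,
 \end{equation*}
 where $r_k\to0$ in $C^\infty$ and $r_k$ is supported in $K\times\{|x-c|\le\frac T4+1\}$. On this compact set $\alpha\gamma'$ has a positive lower bound. So for large $k$ we have $\pt\Phi\ge0$ on $[0,\frac T4]$, and $u$ satisfies~\eqref{equ:crest}. Lemma~\ref{lem:source} gives $\Phi=f_k(x,u)$ on $[a,b]$, as required.
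\end{proof}

\subsection{The core}

\begin{lemma} \label{lem:core}
 Let $d\ge1$. There exist $L_k\to\infty$ and smooth radial solutions $\phi_k(t,r)$ to the free Klein-Gordon equation on $\bbR^{1+d}$, with values in $\calX_T$, such that $v_k=r^{\frac{d-1}2}\phi_k$ satisfies
 \begin{equation*}
  (v_k,-\partial_rv_k)\big|_{r=L_k}\to z^+ \quad\text{in } C^\infty.
 \end{equation*}
\end{lemma}
\begin{proof}
 The numbers $k_n$, $n>M$, are linearly independent over $\mathbb Q$. Indeed, suppose that a finite sum $\sum a_nk_n$ with rational $a_n$ vanishes. The product of $\sum\pm a_n\sqrt{n^2\zeta^2-1}$ over all choices of signs is a polynomial in $\zeta$ with rational coefficients. It vanishes at the transcendental number $\Omega$, hence identically. So one factor vanishes for all large $\zeta$. Since the square roots have distinct branch points, all $a_n$ are zero.

 By truncation and a diagonal argument we may assume that $z^+$ has finitely many modes. Let $\nu=\frac d2-1$. For the $n$-th mode of $v_k$ we take a multiple of $\sqrt rI_\nu(\kappa_nr)$ if $n\le M$, and a multiple of $\sqrt rJ_\nu(k_nr)$ if $n>M$. These correspond to smooth radial solutions. In the first case the logarithmic derivative tends to $\kappa_n$ as $r\to\infty$, which matches the condition $\Pi_n(z^+)=0$. In the second case the function is asymptotic, together with its derivative, to a multiple of $\cos(k_nr-\frac{d-1}4\pi)$. By Kronecker's theorem there are $L_k\to\infty$ along which the finitely many phases $k_nL_k$ converge modulo $2\pi$ to any prescribed values. We choose the phases and the multiples to match $z^+$.
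\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
 Put $v=r^{\frac{d-1}2}u$ and $\xi=L_k-r$, with $L_k$ from Lemma~\ref{lem:core}. For radial $u$, equation~\eqref{equ:nlkg_d} becomes
 \begin{equation*}
  \partial_\xi^2v=\pt^2v+v+f_k(\xi,v)+E_k(\xi,v), \qquad E_k(\xi,v)=\frac{(d-1)(d-3)}{4(L_k-\xi)^2}v,
 \end{equation*}
 where $f(r,u)=r^{-\frac{d-1}2}f_k(L_k-r,r^{\frac{d-1}2}u)$. For $0\le\xi\le L_k$ we take $v=v_k$ from Lemma~\ref{lem:core}. Its Cauchy data at $\xi=0$ converge to $z^+$. For $\xi\le a$ we take a combination of the exponentially decaying solutions $\sqrt rK_\nu(\kappa_nr)\sin(n\Omega t)$, $n\le M$. Their logarithmic derivatives in $\xi$ at $\xi=a$ tend to $\kappa_n$, so we can arrange that the Cauchy data at $\xi=a$ converge to $z^-$.

 Since $E_k\to0$, Lemma~\ref{lem:gluing} connects the two pieces for large $k$. The pieces solve the same smooth equation and have matching Cauchy data, so they form a smooth solution. Finally, $f$ is admissible because $f_k$ is, and $f$ vanishes for $r\le L_k$.
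\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Let $B=\beta_0+\beta$ and $u=\eps v$. Then~\eqref{equ:nlkg} reads
 \begin{equation} \label{equ:scaled}
  \px^2v=\pt^2v+v+\tilde f(x,v)-\eps^2B(x)v^3, \qquad f(x,u)=\eps\tilde f(x,u/\eps).
 \end{equation}
 We take the even solutions $\phi_k$ from Lemma~\ref{lem:core} with $d=1$. On $[-L_k,L_k]$ we set $\tilde f=0$ and solve~\eqref{equ:scaled} with the Cauchy data of $\phi_k$ at $x=0$. We choose $\eps=\eps_k\to0$ so fast that this solution exists and that its Cauchy data at $x=\pm L_k$ differ from those of $\phi_k$ by at most $1/k$ in $C^k$. It remains to continue it to each side. We treat $x\le-L_k$, the other side being its mirror image with $B(-x)$ in place of $B(x)$. In the variable $\xi=x+L_k$, the Cauchy data at $\xi=0$ converge to $z^+$.

 On $\xi\le a$ we again set $\tilde f=0$, and we need a decaying solution close to $\bar u$. Define a right inverse $\calG$ of $\partial_\xi^2-\pt^2-1$ mode by mode through
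 \begin{equation*}
  (\calG\Phi)_n(\xi)=-\int_{-\infty}^a\frac{e^{-\kappa_n|\xi-y|}}{2\kappa_n}\Phi_n(y)\,\ud y \quad(n\le M), \qquad (\calG\Phi)_n(\xi)=\int_{-\infty}^\xi\frac{\sin(k_n(\xi-y))}{k_n}\Phi_n(y)\,\ud y \quad(n>M).
 \end{equation*}
 Fix $0<\mu<\kappa_M$ and let $\|v\|_s=\sup_{\xi\le a}e^{-\mu\xi}\|v(\cdot,\xi)\|_{H^s}$. Then
 \begin{equation*}
  \|\calG\Phi\|_{s+1}+\|\partial_\xi\calG\Phi\|_s\le C_s\|\Phi\|_s.
 \end{equation*}
 Since $H^s$ is an algebra for $s\ge1$ and $B$ is bounded, the equation $v=\bar u-\eps_k^2\calG(B(\xi-L_k)v^3)$ can be solved by contraction in the norm $\|\cdot\|_1$ for large $k$. Induction on $s$ gives
 \begin{equation*}
  \|v-\bar u\|_{s+1}+\|\partial_\xi(v-\bar u)\|_s\le C_s\eps_k^2 \quad\text{for all } s\ge1.
 \end{equation*}
 So $v$ is a smooth, exponentially decaying solution whose Cauchy data at $\xi=a$ converge to $z^-$.

 All derivatives of $B$ are bounded, so Lemma~\ref{lem:gluing} applies with $E_k(\xi,v)=-\eps_k^2B(\xi-L_k)v^3$. For large $k$ it provides $\tilde f$ and $v$ on $a\le\xi\le0$. Together with the same construction on $x\ge L_k$, we obtain an admissible $\tilde f$ and a breather $v$ of~\eqref{equ:scaled}. Then $f$ is admissible and $u=\eps_kv$ is a breather of~\eqref{equ:nlkg}.
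\end{proof}

\end{document}
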